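# Stationary Probability Distribution for Interacting Active Particles with Thermal Noise and Non-Convex Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit approximation to the stationary distribution of any number of degrees of freedom driven by thermal noise and by Gaussian colored noises with any number of correlation times. It is positive for non-convex potentials and exact for harmonic ones. At zero temperature it reduces to the multidimensional Unified Colored Noise Approximation (UCNA) of Maggi et al. For smooth bounded forces in a harmonic trap we prove that its error is at most $C\sum_a D_a\min(\tau_a^2,\tau_a^{-2})$, where $D_a$ and $\tau_a$ are the strengths and correlation times of the noises. Non-convex potentials are covered at positive temperature, and for moderate coupling $C$ is independent of system size. A refinement obeys the same bound and is also exact to first order in the interactions at every correlation time, which the UCNA is not.

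## Introduction

At equilibrium, one formula gives the probability of every configuration, whatever the interactions and the number of particles. For active particles driven by Gaussian colored noise, the closest counterpart is the weight that Maggi, Marini Bettolo Marconi, Gnan and Di Leonardo [1] obtained from the UCNA [2]:

$$\Omega(x)=\exp\Big[-\frac{\Phi}{D}-\frac{\tau|\nabla\Phi|^2}{2D}\Big]\,\big|\det(I+\tau H)\big| .\tag{1}$$

Here $\Phi$ is the potential, $H$ is its Hessian, and $D$ and $\tau$ are the strength and persistence time of the noise. Those authors point out two limitations: the Hessian must be positive, and Brownian fluctuations are left out. Their statement that Eq. (1) becomes exact as $\tau\to0$ and $\tau\to\infty$ comes without an error estimate.

Later work has addressed these issues in part. Wittmann et al. [3] added thermal noise to both the UCNA and the Fox approximation [4]. The first is then wrong even for a harmonic trap. The second has no general many-body solution, and both need empirical repairs when $I+\tau H$ has a negative eigenvalue. Formal small-$\tau$ expansions are available without thermal noise [5,6] and, for one particle, with it [7,8]. Corso and Busiello [9] recently derived the next correction to the UCNA for one athermal degree of freedom. At infinite persistence the propulsion acts as quenched disorder [10]. We know of no explicit many-body distribution that joins the two limits in the presence of thermal noise, and of no error bound for Eq. (1).

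In this work we provide both. Our distribution is a hierarchical Gibbs measure. Such measures are known for systems whose variables have widely separated time scales and different temperatures [11,12], and their recursion is Parisi's [13]. The new point is that one such measure, built on auxiliary copies of the configuration, solves the colored-noise problem with a controlled error, even when the noise times are not separated from each other.

## Results

We consider $x\in\mathbb R^N$ evolving, with unit mobility, according to

$$\dot x=-\nabla\Phi+\sqrt{2T}\,\xi+\sum_{a=1}^n\eta_a .\tag{2}$$

Here $\xi$ is unit white noise. The $\eta_a$ are independent centered Gaussian noises with $\langle\eta_{ai}(t)\eta_{aj}(0)\rangle=\delta_{ij}(D_a/\tau_a)e^{-|t|/\tau_a}$ and $0=\tau_0<\tau_1<\dots<\tau_n$. The model of Ref. [1] has $n=1$ and $T=0$.

For one correlation time our distribution is

$$\boxed{\begin{aligned}P(x)&\propto e^{-\Phi(x)/T}\int dz\;e^{-|x-z|^2/2T\tau}\,Z(z)^{-D/(T+D)},\\ Z(z)&=\int dx'\,e^{-\Phi(x')/T-|x'-z|^2/2T\tau}.\end{aligned}}\tag{3}$$

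In words, $x$ is tied to an auxiliary configuration $z$ by a spring of stiffness $1/\tau$ and equilibrates at temperature $T$. The anchor $z$ equilibrates at temperature $T+D$ in the resulting free energy.

For several correlation times we iterate. Set $\Theta_a=T+D_1+\dots+D_a$ and $\Phi_0=\Phi$, and define

$$p_a(x|z)=\exp\Big\{-\frac1{\Theta_{a-1}}\Big[\Phi_{a-1}(x)+\frac{|x-z|^2}{2(\tau_a-\tau_{a-1})}-\Phi_a(z)\Big]\Big\},$$

where $\Phi_a(z)$ is fixed by $\int p_a(x|z)\,dx=1$. Then

$$P(x_0)\propto\int dx_1\cdots dx_n\;e^{-\Phi_n(x_n)/\Theta_n}\prod_{a=1}^np_a(x_{a-1}|x_a).\tag{4}$$

This density is positive whatever the sign of $H$. For a positive definite quadratic potential it is exact: it is Gaussian, and a mode of stiffness $k$ has variance $T/k+\sum_aD_a/[k(1+k\tau_a)]$.

To state the accuracy in general, write

$$\Phi(x)=\tfrac12\lambda|x|^2+V(x),\qquad\lambda>0,$$

where $V$ is smooth with bounded derivatives of every order $\ge1$. This includes double wells and trapped particles with soft interactions of any strength and sign. Observables $f$ are taken in the same class as $V$. We use the norms

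$$|f|_k=\sum_{i_1,\dots,i_k}\sup|\partial_{i_1}\cdots\partial_{i_k}f|,\qquad \|f\|_k=\sum_{j=1}^k|f|_j,\qquad [V]_k=\max_i|\partial_iV|_{k-1},$$

with $|f|_0=\sup|f|$. In fixed units, let $K\ge1$ be an upper bound for $\lambda$, for $[V]_1,\dots,[V]_9$, and for $T+\sum_aD_a/(1+\tau_a)$. Call a noise *fast* if $\tau_a\le\tau_*=1/(4K)$ and *slow* otherwise. Define

$$\theta=T+\sum_{\rm fast}D_a,\qquad \varepsilon=\sum_aD_a\min(\tau_a^2,\tau_a^{-2}).$$

**Theorem 1.** *Let $T>0$, and let $\langle f\rangle$ be the exact stationary average for Eq. (2). Then*

$$\big|\langle f\rangle-\langle f\rangle_P\big|\le C\,\varepsilon\,\|f\|_8\tag{5}$$

*in each of the following cases. Besides $\lambda$ and $K$, the constant $C$ depends only on the quantities listed.*

- *(a) $V$ is arbitrary and $\theta\ge\theta_0>0$. Then $C$ depends on $N$ and $\theta_0$.*
- *(b) $\nabla^2V\ge-\kappa I$ with $0\le\kappa<\lambda$. Then $C$ depends on $N$ and $\kappa$.*
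- *(c) $[V]_2\le\kappa<\lambda$. Then $C$ depends on $\kappa$ alone.*

For one noise, the error is $O(\tau^2)$ as $\tau\to0$ at fixed $D$. It is $O(1/\tau)$ as $\tau\to\infty$ at fixed mean squared propulsion $D/\tau$. The constant never depends on $n$, so fast and slow noises may be mixed freely. Case (c) covers local observables of arbitrarily large lattice or mean-field systems. All proofs are in the Supplemental Material.

### The athermal limit

As $T\to0$, Eq. (3) converges weakly to

$$P(x)\propto\Omega(x)\,\mathbf 1_{\mathcal C}(x),\tag{6}$$

where $\mathcal C$ is the set on which $|x|^2/2+\tau\Phi$ touches its convex envelope. On $\mathcal C$ the matrix $I+\tau H$ has no negative eigenvalue. If it is positive everywhere, then $\mathcal C=\mathbb R^N$ and Eq. (6) is exactly Eq. (1).

The constants in cases (b) and (c) do not depend on $T$. Hence **Eq. (1) itself has error at most $CD\min(\tau^2,\tau^{-2})\|f\|_8$** for uniformly convex potentials in our class. This proves, with rates, the two limits stated in Ref. [1]. The small-$\tau$ exponent matches the order at which Eq. (1) departs from the systematic expansion [6].

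### Weak interactions at any persistence

The construction can also be improved at intermediate $\tau$. Put $R=1/\lambda$ and $r_a=\tau_a/(1+\lambda\tau_a)$. Given a temperature profile $\Theta(r)$ on $[0,R]$, solve

$$\partial_rW=\tfrac12\Theta(r)\Delta W-\tfrac12|\nabla W|^2,\qquad W(0,\cdot)=V.\tag{7}$$

Let $y(r)$ be the diffusion that starts from $y(R)=0$ and runs down to $r=0$, with drift $-\nabla W$ and noise variance $\Theta(r)|dr|$ per coordinate. This is the diffusion representation of Parisi's equation [14]. Equation (4) is the law of $y(0)$ for the step profile

$$\Theta(r)=T+\sum_aD_a\mathbf 1_{r>r_a}.$$

Now let $P_*$ be the law of $y(0)$ for the smooth profile

$$\Theta_*(r)=T+\sum_aD_a\,\frac{1-(1-\lambda r)^{1/(\lambda\tau_a)-1}}{1-\lambda^2\tau_a^2},\tag{8}$$

defined by continuity when $\lambda\tau_a=1$. With $r=(1-e^{-\lambda t})/\lambda$, this is the fluctuation–dissipation temperature [15] of the bare trap at time lag $t$.

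**Theorem 2.** *The distribution $P_*$ satisfies Theorem 1. In addition, for all $N$, $T>0$, $D_a$ and $\tau_a$,*

$$\big|\langle f\rangle-\langle f\rangle_{P_*}\big|\le\lambda^{-2}[V]_1\big(2[V]_2|f|_1+[V]_1|f|_2\big).\tag{9}$$

The bound is quadratic in the interaction and passes to any weak limit $T\to0$. By contrast, Eq. (1) has an error linear in the interaction. For $N=\lambda=\tau=D=1$, $V=g\sin kx$ and $f=\sin kx$, that error is $g[k^6/216+O(k^8)]+O(g^2)$. Thus $P_*$ gains an order over the UCNA in the original athermal model, while keeping its rates at small and large $\tau$.

### One degree of freedom

The Fox approximation, the better of the two thermal schemes of Ref. [3], solves $\Phi'P+(\mathcal DP)'=0$ with $\mathcal D=T+D/(1+\tau\Phi'')$. Take $\Phi$ uniformly convex and let $\tau\to\infty$ at fixed $\sigma^2=D/\tau$. Integration by parts gives the Fox prediction

$$\langle x\Phi'\rangle=T+\sigma^2\langle1/\Phi''\rangle .$$

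The true limit, which Eq. (3) shares, is the average of the normalized weights $e^{-(\Phi-hx)/T}$ over a centered Gaussian $h$ of variance $\sigma^2$. It gives

$$\langle x\Phi'\rangle=T+\sigma^2\,\mathbb E_h[\mathrm{Var}_h(x)]/T .$$

At $\sigma=0$, the Brascamp–Lieb inequality [16] states that $\mathrm{Var}(x)\le T\langle1/\Phi''\rangle$, with equality only for quadratic $\Phi$. For small $\sigma>0$ the Fox approximation therefore has the wrong persistent limit in every such anharmonic potential.

A hard wall at $x=0$ lies outside Theorem 1, but Eq. (3) still makes a prediction. Let $\mathcal N$ be the standard normal distribution function and $\rho_b$ the bulk density. Then

$$\frac{\rho(x)}{\rho_b}=\int du\;\mathcal N'\!\Big(u-\frac{x}{\sqrt{T\tau}}\Big)\,\mathcal N(u)^{-D/(T+D)} .\tag{10}$$

At contact the integral equals $\int_0^1s^{-D/(T+D)}ds=(T+D)/T$. The pressure is therefore $T\rho(0)=(T+D)\rho_b$.

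This is the exact value for every $\tau$. To see it, let $\rho_j(x)$ be the $j$th moment in $\eta$ of the true joint density. Stationarity gives $\rho_1=T\rho'$ and $(\rho_2-T\rho_1')'=-\rho_1/\tau$. The flux $\rho_2-T\rho_1'$ vanishes at the wall and equals $\rho_bD/\tau$ in the bulk. Integrating gives $T\rho(0)=(T+D)\rho_b$.

## Discussion

Equations (3) and (4) extend the multidimensional UCNA to thermal noise, non-convex potentials and arbitrary sums of exponential correlations, with a proven error bound. The profile (8) adds a third regime of exactness, weak coupling, to those of small and large persistence.

Some limitations remain. The distribution is an integral over auxiliary variables, and $P_*$ requires solving Eq. (7). The bounds concern smooth observables, and they exclude singular potentials and periodic geometries. In case (a) the constant may grow rapidly with $N$ and $1/\theta_0$. We claim no accuracy for non-convex potentials at $T=0$ and large $\tau$, where the state depends on its history [17]. For one degree of freedom, the higher-order expansions [6,7,9] are formally more precise within their own regimes. We have not tested the formulas numerically.

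## Supplemental Material

### A. The distribution as a flow

Let $\Phi(s,z)$ and $\mathsf F(s,z)$ solve

$$\partial_s\Phi=\tfrac12\Theta\Delta\Phi-\tfrac12|\nabla\Phi|^2,\qquad\partial_s\mathsf F=\tfrac12\Theta\Delta\mathsf F-\nabla\Phi\cdot\nabla\mathsf F,$$

with initial data $\Phi$ and $f$. Here $\Theta=\Theta_a$ for $\tau_a<s<\tau_{a+1}$, with $\tau_{n+1}=\infty$.

On each interval, both $e^{-\Phi/\Theta}$ and $\mathsf Fe^{-\Phi/\Theta}$ solve the heat equation. Hence $\Phi(\tau_a,\cdot)=\Phi_a$ up to a constant, and

$$\mathsf F(\tau_a,z)=\int p_a(x|z)\,\mathsf F(\tau_{a-1},x)\,dx,\qquad\mathsf F(\infty,0)=\langle f\rangle_P .$$

Substitute $r=s/(1+\lambda s)$, $y=z/(1+\lambda s)$, $\mathsf F=F(r,y)$ and

$$\Phi(s,z)=\frac{\lambda|z|^2}{2(1+\lambda s)}+W(r,y)+\text{const}(s).$$

This gives Eq. (7) and $\langle f\rangle_P=F(R,0)$. Moreover $F$ and every component of $u=\nabla W$ solve the same linear equation,

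$$\partial_r\varphi=\tfrac12\Theta\Delta\varphi-u\cdot\nabla\varphi .\tag{S1}$$

This is the backward equation of $y(r)$. By the maximum principle, $|u_i|\le[V]_1$. For any integrable profile $\Theta\ge T>0$, this bound and Duhamel iteration in the time $\int\Theta\,dr$ give a global smooth solution of Eq. (7) with bounded spatial derivatives.

If $V=0$, then $y(0)$ is Gaussian with variance

$$\int_0^R\Theta\,dr=\frac T\lambda+\sum_a\frac{D_a}{\lambda(1+\lambda\tau_a)},$$

which is the exact value. Equation (4) is invariant under rotations and factorizes over uncoupled coordinates, so it is exact for all positive definite quadratic potentials.

### B. The athermal limit

Take $n=1$ and drop a $z$-independent constant from $\Phi_1$. By Laplace's principle,

$$\Phi_1(z)\to\Psi(z)=\min_x\big[\Phi(x)+|x-z|^2/2\tau\big].$$

The bound $|u_i|\le[V]_1$ provides Gaussian domination, so $e^{-\Phi_1/(T+D)}\to e^{-\Psi/D}$ in $L^1$.

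The function $\Psi$ is locally Lipschitz. Wherever it is differentiable, hence almost everywhere, the minimizer is unique and $p_1(\cdot|z)$ concentrates on it. The minimizers form the set $\mathcal C$ and satisfy

$$z=x+\tau\nabla\Phi(x),\qquad\Psi(z)=\Phi(x)+\tfrac12\tau|\nabla\Phi(x)|^2 .$$

Changing variables from $z$ to $x$ gives Eq. (6). The same change of variables is used for the UCNA in Ref. [6].

The exact stationary laws of $(x,\eta_1,\dots,\eta_n)$ have uniformly Gaussian tails. Their limit points as $T\to0$ are stationary for the athermal process. That process satisfies Hörmander's condition and is controllable, so its stationary law is unique. Bounds that are uniform in $T$ therefore hold at $T=0$.

### C. Preliminary estimates

From now on, $C$, $\gamma>0$ and the constants in $O(\cdot)$ depend only on the quantities allowed in Theorem 1. Define

$$m=\sum_{\rm fast}D_a\tau_a,\qquad\sigma^2=\sum_{\rm slow}\frac{D_a}{\tau_a},\qquad\varepsilon_f=\sum_{\rm fast}D_a\tau_a^2,\qquad\varepsilon_s=\sum_{\rm slow}\frac{D_a}{\tau_a^2}.$$

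Then $\varepsilon_f+\varepsilon_s\le C\varepsilon$ and $\varepsilon_f\le m$. The Cauchy–Schwarz inequality gives $m^2\le\theta\varepsilon_f\le C\varepsilon$.

Under the exact law and under $P$, each coordinate is a centered Gaussian of bounded variance plus a term bounded by $K/\lambda$. The left side of Eq. (5) is thus always at most $C|f|_1$, and we may assume that $\varepsilon$ is small. Set

$$\tilde V=V-\tfrac m2\Delta V,\qquad\tilde f=f-\tfrac m2\Delta f .$$

Then $[\tilde V]_k\le2K$ for $k\le7$. In cases (b) and (c), $\tilde V$ satisfies the hypothesis with $\kappa$ replaced by $\kappa'=(\kappa+\lambda)/2$.

Let $\pi_h$ be the probability density proportional to $\exp[-(\lambda|x|^2/2+\tilde V-h\cdot x)/\theta]$. We will show that both averages in Eq. (5) are within $C\varepsilon\|f\|_8$ of

$$\mathcal R=\mathbb E_h\,\pi_h(\tilde f),\qquad h\sim N(0,\sigma^2I).$$

Consider an equation $\partial_t\varphi=\nu\Delta\varphi+(h(t)-\lambda'x-\nabla U)\cdot\nabla\varphi$ with $\nu>0$ and $\lambda'\ge0$. Differentiate it $k$ times, apply the maximum principle and sum over indices. This gives, in integrated form,

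$$\frac{d}{dt}|\varphi|_k\le-k(\lambda'-[U]_2)|\varphi|_k+\sum_{j=2}^k\binom kj[U]_{j+1}|\varphi|_{k-j+1}.\tag{S2}$$

There is also a Euclidean version. If $\nabla^2U\ge-\kappa'I$, the same argument applies to the supremum of the Euclidean norm of $\nabla^k\varphi$. Then $\kappa'$ replaces $[U]_2$ in the first term, and the other terms acquire $N$-dependent constants.

**Lemma 1.** *Let $\partial_t\varphi=\theta\Delta\varphi+(h(t)-\lambda x-\nabla\tilde V)\cdot\nabla\varphi$, with $h$ any continuous path. Then $\|\varphi(t)\|_k\le Ce^{-\gamma t}\|\varphi(0)\|_k$ for $k\le6$, uniformly in $h$.*

*Proof.* Cases (c) and (b) follow by induction on $k$ from Eq. (S2) and its Euclidean version.

In case (a), couple two copies of the diffusion by reflection, as in Ref. [18]. The force $h$ cancels. Until the copies meet, their distance $\ell$ obeys

$$d\ell\le(b-\lambda\ell)\,dt+\sqrt{8\theta}\,dB,\qquad b=4K\sqrt N .$$

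Take $\psi(\ell)=\ell+\alpha(1-e^{-\beta\ell})$ with $\beta=b/(2\theta_0)$ and $\alpha\beta=e^{2\beta b/\lambda}$. Then

$$4\theta\psi''+(b-\lambda\ell)\psi'\le b-\lambda\ell-b\alpha\beta e^{-\beta\ell}\le-\lambda\ell/2 .$$

Since $\ell\le\psi\le(1+\alpha\beta)\ell$, the mean distance decays exponentially. This proves the case $k=1$.

The propagator with $\tilde V=0$ is Gaussian, and for $t\le1$ it gains one derivative at a cost $Ct^{-1/2}$. Duhamel's formula therefore gives

$$\|\varphi(t)\|_{k+1}\le Ct^{-1/2}\|\varphi(0)\|_k+C\int_0^t(t-s)^{-1/2}\|\varphi(s)\|_{k+1}\,ds .$$

By the singular Gronwall inequality, $\|\varphi(t)\|_{k+1}\le Ct^{-1/2}\|\varphi(0)\|_k$. Applying this repeatedly on the last unit of time proves the lemma for $t\ge1$. For $t\le1$, use Eq. (S2). ∎

**Lemma 2.** *Let $\bar W,\bar F$ solve Eqs. (7) and (S1) with constant $\Theta=\theta$ and data $\tilde V,\tilde f$. On $[0,R]$ one has $[\bar W]_2+[\bar W]_3\le C$ and $\|\bar F\|_2\le C\|f\|_4$. Moreover $\bar F(R,y)=\pi_{\lambda y}(\tilde f)$.*

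*Proof.* We have $e^{-\bar W/\theta}=e^{\theta r\Delta/2}e^{-\tilde V/\theta}$ and $\bar Fe^{-\bar W/\theta}=e^{\theta r\Delta/2}(\tilde fe^{-\tilde V/\theta})$. This gives the last claim.

In case (a), the derivatives of $\bar W$ are polynomials in $1/\theta$ and in weighted averages of products of derivatives of $\tilde V$. They are therefore bounded.

In case (c), apply Eq. (S2) with $\lambda'=0$ to $\partial_i\bar W$. It gives $d[\bar W]_2/dr\le[\bar W]_2^2$, so $[\bar W]_2\le\kappa'/(1-\kappa'r)$. This is bounded because $\kappa'R<1$. Next, $d[\bar W]_3/dr\le3[\bar W]_2[\bar W]_3$ bounds $[\bar W]_3$.

In case (b), the function $\tilde V(x)+|x-y|^2/2r+\kappa'|y|^2/[2(1-\kappa'r)]$ is jointly convex in $(x,y)$. Marginals of log-concave functions are log-concave (Prékopa's theorem, see [16]), so $\nabla^2\bar W\ge-\kappa'I/(1-\kappa'r)$. The Euclidean version of Eq. (S2) then bounds the second and third derivatives in turn.

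In all cases the bound on $\bar F$ follows from Eq. (S2). ∎

### D. Proof of Theorem 1

**Step 1: $P$ is close to $\mathcal R$.** Define

$$q(r)=\sum_{\rm fast}D_a(r_a-r)_++\sum_{\rm slow}D_a(r-r_a)_+ .$$

Since $r_a=\tau_a+O(\tau_a^2)$ and $R-r_a=1/[\lambda(1+\lambda\tau_a)]$, we have

$$\begin{gathered}q\ge0,\qquad q'=\Theta-\theta,\qquad\int_0^Rq\,dr=O(\varepsilon),\\ q(0)=m+O(\varepsilon),\qquad q(R)=\sigma^2/\lambda^2+O(\varepsilon).\end{gathered}\tag{S3}$$

These are the only properties of the profile that this step uses.

Let $\bar\varphi$ denote $\bar F$ or one of the $\partial_i\bar W$. Put $\hat\varphi=G\bar\varphi$ and $\hat u=G\nabla\bar W$, where $G=e^{q(r)\Delta/2}$. The Gaussian covariance inequality states that

$$|G(v_1v_2)-Gv_1\,Gv_2|\le q\sum_l\sup|\partial_lv_1|\,\sup|\partial_lv_2| .$$

Together with $q'=\Theta-\theta$, it yields

$$\partial_r\hat\varphi=\tfrac12\Theta\Delta\hat\varphi-\hat u\cdot\nabla\hat\varphi+O\big(q\,[\bar W]_2\,|\bar\varphi|_2\big).$$

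Let $\varphi$ be the corresponding solution of Eq. (S1). At $r=0$,

$$\hat\varphi=e^{q(0)\Delta/2}\big(1-\tfrac m2\Delta\big)\varphi=\varphi+O(\varepsilon\|\varphi\|_4).$$

The difference $\varphi-\hat\varphi$ solves Eq. (S1) with two source terms: the residual above and $-(u-\hat u)\cdot\nabla\hat\varphi$. Put $e(r)=\max_i\sup|u_i-\hat u_i|$. The maximum principle, Lemma 2 and Eq. (S3) give

$$e(r)\le C\varepsilon+C\int_0^re(r')\,dr',$$

so $e\le C\varepsilon$. The same argument for $F$ then gives $\sup|F-\hat F|\le C\varepsilon\|f\|_4$.

Finally, the value of $q(R)$ implies $\hat F(R,0)=\mathbb E_h\bar F(R,h/\lambda)+O(\varepsilon\|f\|_4)$. By Lemma 2,

$$\langle f\rangle_P=\mathcal R+O(\varepsilon\|f\|_4).\tag{S4}$$

**Step 2: integration by parts in the fast noises.** Start Eq. (2) from $x(t_0)=0$ with stationary noises. The joint process is a nondegenerate diffusion with bounded second moments, so $\mathbb Ef(x(0))\to\langle f\rangle$ as $t_0\to-\infty$. In Steps 2 and 3 we condition on the whole path $h(t)=\sum_{\rm slow}\eta_a(t)$.

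Put $w=\sum_{\rm fast}\tau_a\eta_a$ and $z=x+w$. Then, exactly,

$$dz=[h-\nabla\Phi(x)]\,dt+\sqrt{2\theta}\,dB .\tag{S5}$$

Each component of $w$ has variance $m$. Its covariance with the total fast colored noise at lag $s$ is $\sum_{\rm fast}D_ae^{-s/\tau_a}$.

The response of $x(t)$ to the noise at time $t-s$ is a matrix $J(s)$ obeying the linearized dynamics. Since $\|H\|\le2K$, we have $\|J(s)-I\|\le e^{2Ks}-1$. Also

$$\sum_{\rm fast}D_a\int_0^\infty e^{-s/\tau_a}(e^{2Ks}-1)\,ds\le4K\varepsilon_f .$$

For a vector field $\phi(x,w)$, Gaussian integration by parts [19] therefore gives

$$\mathbb E[w\cdot\phi]=m\,\mathbb E[(\nabla_x+\nabla_w)\cdot\phi]+O\Big(\varepsilon_f\sum_i|\phi_i|_1\Big).$$

Starting at $t_0$ adds at most $me^{-(t-t_0)/\tau_*}$ to the factor $\varepsilon_f$. Below, this term is either evaluated at $t=0$ or integrated against $e^{-\gamma|t|}$. It thus vanishes as $t_0\to-\infty$, and we omit it.

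Apply the identity to $\psi(x,w)-\psi(x,0)=w\cdot\int_0^1(\nabla_w\psi)(x,\alpha w)\,d\alpha$. This gives

$$\mathbb E\psi(x,w)=\mathbb E\psi(x,0)+O(m|\psi|_2).\tag{S6}$$

Using Eq. (S6) in the identity itself, with $m^2\le C\varepsilon$, we get

$$\mathbb E[w\cdot\phi]=m\,\mathbb E\big[(\nabla_x+\nabla_w)\cdot\phi\,\big|_{w=0}\big]+O\Big(\varepsilon\sum_i\|\phi_i\|_3\Big).$$

Now take a function $\chi(x)$ and make the two choices

$$\phi=\int_0^1\nabla\chi(x+\alpha w)\,d\alpha,\qquad\phi=\int_0^1H(x+\alpha w)\,d\alpha\;\nabla\chi(x+w).$$

They give, respectively,

$$\mathbb E\chi(z)=\mathbb E\big(\chi+\tfrac32m\Delta\chi\big)(x)+O(\varepsilon\|\chi\|_4),\tag{S7}$$

$$\mathbb E\big[(\nabla\Phi(z)-\nabla\Phi(x))\cdot\nabla\chi(z)\big]=m\,\mathbb E\,\mathcal B\chi(x)+O(\varepsilon\|\chi\|_4),\tag{S8}$$

where $\mathcal B\chi=\tfrac32\nabla\Delta V\cdot\nabla\chi+2H:\nabla^2\chi$. No factor of $N$ arises, because the index sums over derivatives of $V$ are controlled by the $[V]_k$.

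**Step 3: removing the fast noises.** Let $\mathcal A=\theta\Delta+(h(t)-\nabla\Phi)\cdot\nabla$. For $t\le0$, solve

$$\big(\partial_t+\mathcal A+\tfrac m2\nabla\Delta V\cdot\nabla\big)Y=0,\qquad Y(0,\cdot)=\tilde f .$$

This is the equation of Lemma 1 in reversed time, so $\|Y(t)\|_6\le Ce^{-\gamma|t|}\|f\|_8$.

Put $\chi=Y-m\Delta Y$. The commutator $\Delta\mathcal AY-\mathcal A\Delta Y=-2H:\nabla^2Y-\nabla\Delta V\cdot\nabla Y$ gives

$$(\partial_t+\mathcal A)\chi=-m\,\mathcal BY+\tfrac12m^2\Delta(\nabla\Delta V\cdot\nabla Y).$$

By Itô's formula and Eqs. (S5) and (S8),

$$\frac d{dt}\mathbb E\chi(t,z)=-m\,\mathbb E\mathcal BY(z)+m\,\mathbb E\mathcal B\chi(x)+O(\varepsilon\|Y\|_6)=O(\varepsilon\|Y\|_6).$$

The two terms of order $m$ cancel up to $O(m^2\|Y\|_4)$, by Eq. (S6) and because $\chi-Y=-m\Delta Y$.

At $t=0$, Eq. (S7) gives $\mathbb E\chi(0,z)=\mathbb Ef(x)+O(\varepsilon\|f\|_8)$, since the coefficients of $m\Delta f$ sum to $\tfrac32-1-\tfrac12=0$. At $t=t_0$ the derivatives of $Y$ are exponentially small. Integrating in time,

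$$\mathbb E[f(x(0))\,|\,h]=\mathcal F[h]+O(\varepsilon\|f\|_8)+o(1),\qquad\mathcal F[h]=Y(t_0,0),\tag{S9}$$

uniformly in $h$ as $t_0\to-\infty$.

**Step 4: freezing the slow noises.** Let $Q_{t,t'}$ be the Markov propagator of the equation for $Y$. For $t_0<t<t'<0$, Duhamel's formula gives

$$\frac{\delta^2\mathcal F}{\delta h_i(t)\,\delta h_j(t')}=\big[Q_{t_0,t}\,\partial_iQ_{t,t'}\,\partial_jY(t')\big](0).$$

By Lemma 1, the absolute value of its trace is at most

$$Ce^{-\gamma(t'-t)}|Y(t')|_2\le Ce^{-\gamma|t|}\|f\|_4 .$$

Let $h^0\sim N(0,\sigma^2I)$ be independent of $h$ and constant in time. At lag $s$, the covariances of $h$ and $h^0$ differ by at most $\varepsilon_s|s|$. Differentiate $\mathbb E\mathcal F[\sqrt\alpha\,h+\sqrt{1-\alpha}\,h^0]$ with respect to $\alpha$ and integrate by parts. This yields

$$\big|\mathbb E\mathcal F[h]-\mathbb E\mathcal F[h^0]\big|\le C\varepsilon_s\|f\|_4\iint_{t<t'<0}(t'-t)\,e^{-\gamma|t|}\,dt\,dt'\le C\varepsilon\|f\|_4 .$$

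For a constant force, $\mathcal F[h^0]\to\pi_{h^0}(\tilde f)$ as $t_0\to-\infty$. The convergence is dominated, since $\mathcal F[h^0]$ grows at most linearly in $h^0$. With Eq. (S9) we obtain

$$\langle f\rangle=\mathcal R+O(\varepsilon\|f\|_8).$$

Together with Eq. (S4), this proves Theorem 1. ∎

### E. Proof of Theorem 2

In the bare trap ($V=0$), each coordinate has autocovariance

$$c(t)=\frac T\lambda e^{-\lambda t}+\sum_ac_a(t),\qquad c_a(t)=\frac{D_a\,(e^{-\lambda t}-\lambda\tau_ae^{-t/\tau_a})}{\lambda(1-\lambda^2\tau_a^2)} .$$

With $r=(1-e^{-\lambda t})/\lambda$, Eq. (8) reads $\Theta_*=-e^{\lambda t}c'(t)\ge T$. Hence $\int_r^R\Theta_*\,dr'=c(t)$.

For the first claim, it suffices to find a function $q$ satisfying Eq. (S3). Take

$$q=\sum_{\rm fast}\frac{D_a\tau_a\big[e^{-t/\tau_a}+\lambda\tau_a(1-e^{-\lambda t})\big]}{1-\lambda^2\tau_a^2}+\sum_{\rm slow}\big[c_a(0)-c_a(t)\big].$$

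Differentiation gives $dq/dr=\Theta_*-\theta$. The other properties follow from $dr=e^{-\lambda t}dt$, from $\lambda\tau_a\le1/4$ for fast noises, and from

$$0\le c_a(0)-c_a(t)\le\tfrac12t^2|c_a''(0)|\le\frac{t^2D_a}{2\lambda\tau_a^2}.$$

To prove Eq. (9), put $g_k=[V]_k$. Define $\Gamma(s)=\mathbb E[\nabla f(X)\cdot\nabla V(X')]$, where $X,X'$ are jointly Gaussian and centered, with covariance $c(0)I$ and cross-covariance $sI$.

Let $x^0$ be the bare stationary process driven by the same noise as $x$. Then

$$x(t)=x^0(t)-\int_0^\infty e^{-\lambda s}\nabla V(x(t-s))\,ds,$$

so $|x_i-x_i^0|\le g_1R$. Replacing $x$ by $x^0$ in the integral costs at most $g_1g_2R^2$ per coordinate. Taylor's formula gives

$$\langle f\rangle=\mathbb Ef(X)-\int_0^\infty e^{-\lambda t}\,\Gamma(c(t))\,dt+E_1,\tag{S10}$$

with $|E_1|\le R^2g_1\big(g_2|f|_1+\tfrac12g_1|f|_2\big)$.

Similarly, let $y^0$ be the driftless version of $y$, so that $|y_i-y_i^0|\le g_1R$. By Eq. (S1), $u(r,y(r))$ is the conditional mean of $\nabla V(y(0))$ given the noise on $[r,R]$. Each of its components therefore differs from that of $\mathbb E[\nabla V(y^0(0))\,|\,y^0(r)]$ by at most $g_1g_2R$. For either temperature profile,

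$$\mathbb Ef(y(0))=\mathbb Ef(X)-\int_0^R\Gamma\Big(\int_r^R\Theta\,dr'\Big)\,dr+E_2,\tag{S11}$$

where $E_2$ obeys the same bound as $E_1$. For $\Theta=\Theta_*$ the integrals in Eqs. (S10) and (S11) coincide. This proves Eq. (9). ∎

In the example of the main text, $\Gamma(s)=gk^2e^{-k^2/2}\cosh(k^2s)$ and $c(t)=(1+t)e^{-t}/2$. The step profile, which gives Eq. (1) as $T\to0$, has $\int_r^1\Theta\,dr'=\min(\tfrac12,1-r)$. The relevant second moments are

$$\int_0^\infty e^{-t}c(t)^2\,dt=\frac{17}{108},\qquad\int_0^1\min(\tfrac12,1-r)^2\,dr=\frac{18}{108}.$$

Subtracting Eq. (S11) from Eq. (S10) gives the stated error $gk^6/216$ at leading order.

## References

1. C. Maggi, U. Marini Bettolo Marconi, N. Gnan and R. Di Leonardo, Sci. Rep. **5**, 10742 (2015).
2. P. Jung and P. Hänggi, Phys. Rev. A **35**, 4464 (1987).
3. R. Wittmann, C. Maggi, A. Sharma, A. Scacchi, J. M. Brader and U. Marini Bettolo Marconi, J. Stat. Mech. (2017) 113207.
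4. R. F. Fox, Phys. Rev. A **33**, 467 (1986).
5. É. Fodor et al., Phys. Rev. Lett. **117**, 038103 (2016).
6. D. Martin et al., Phys. Rev. E **103**, 032607 (2021).
7. D. Martin and T. Arnoulx de Pirey, arXiv:2009.13476.
8. S. Bureković, F. De Luca, M. E. Cates and C. Nardini, arXiv:2601.16539.
9. A. Corso and D. M. Busiello, arXiv:2606.16752.
10. D. Frydel, arXiv:2105.03012.
11. A. E. Allahverdyan and Th. M. Nieuwenhuizen, Phys. Rev. E **62**, 845 (2000).
12. P. Contucci, J. Kurchan and E. Mingione, arXiv:1903.01892.
13. G. Parisi, J. Phys. A **13**, L115 (1980).
14. A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015).
15. L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).
16. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
17. Y. Fily, J. Chem. Phys. **150**, 174906 (2019).
18. A. Eberle, Probab. Theory Relat. Fields **166**, 851 (2016).
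19. E. A. Novikov, Sov. Phys. JETP **20**, 1290 (1965).
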